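\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\abs}[1]{\left\vert#1\right\vert}

\title{A Short Proof of Permanence for a Spatially Inhomogeneous
Stochastic Partial Differential Equation Epidemic Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This work gives a short proof of the permanence theorem of Nguyen, Nguyen, and
Yin for an epidemic model described by stochastic partial differential equations
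(SPDEs). A logarithmic inequality for positive mild solutions is first derived
from the one-dimensional It\^o formula and Jensen's inequality. It is then
applied once to the susceptible class and once to the infected class. Neither
approximating equations nor negative moments are needed. The theorem is obtained
at full strength and with an explicit constant.
\end{abstract}

\section{Introduction}

This work is concerned with the survival of a disease in a population that is
spread over a region and exposed to environmental noise. Its purpose is to show
that the permanence criterion of Nguyen, Nguyen, and Yin \cite{NNY} follows from
a single elementary inequality.

Compartment models of epidemics go back to Kermack and McKendrick \cite{KM}.
Diffusion and space-dependent rates lead to reaction-diffusion systems such as
the one in \cite{ABLN}, while fluctuating rates lead to stochastic differential
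equations; see, for example, \cite{LJS}. Both effects are present in the model
of \cite{NNY}, where the densities $S$ and $I$ of the susceptible and infected
classes satisfy
\begin{equation}\label{eq}
\begin{cases}
dS=\Big[k_1\Delta S+\Lambda-\mu_1S-\dfrac{\alpha SI}{S+I}\Big]dt+S\,dW_1
 &\text{in }\R^+\times\OO,\\[2ex]
dI=\Big[k_2\Delta I-\mu_2I+\dfrac{\alpha SI}{S+I}\Big]dt+I\,dW_2
 &\text{in }\R^+\times\OO,\\[2ex]
\partial_\nu S=\partial_\nu I=0&\text{on }\R^+\times\partial\OO,\\
S(0)=S_0,\quad I(0)=I_0&\text{in }\OO.
\end{cases}
\end{equation}
Here $k_1,k_2>0$ are diffusion constants and $W_1,W_2$ are
$L^2(\OO)$-valued Wiener processes. The recruitment rate $\Lambda$, the removal
rates $\mu_1,\mu_2$, and the infection rate $\alpha$ are bounded non-negative
functions of $x\in\OO$.

The main result on \eqref{eq}, \cite[Theorem 4.1]{NNY}, says that the infected
class is permanent when $\inf\Lambda>0$ and a certain averaged growth rate
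$\widehat R$ is positive. Its proof replaces \eqref{eq} by equations with
finite-dimensional noise and regular initial data, so as to have strong
solutions. It then bounds $\E\int_\OO S^{-2}dx$ uniformly for large times, by
combining estimates of negative moments, the Markov property, and a bootstrap
through the exponents $\frac12,\frac32,\frac52$. This bound is inserted in an
estimate for a logarithm of $I$, after which both approximations are removed.

Related models have been treated since. Approximation by strong solutions is
also used for predator-prey equations in \cite{NY}. An SEIRS system is studied
in \cite{LZ}, and an SVI system is studied through strong solutions and Lyapunov
functions in \cite{SKJ}. F\"oldes and Stacy \cite{FS} develop a general theory
of persistence in infinite dimensions and apply it to an SIR system. Their
conclusions hold almost surely, and require tightness of occupation measures and
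an analysis of the projective process.

Our proof rests on two observations. First, the susceptible class need only be
controlled on time average, and the logarithmic estimate used for $I$ gives such
control when applied to $S$. This removes the negative moments and the
bootstrap. Second, the logarithmic estimate can be read directly from the mild
formulation. This removes the approximating equations.

Several ingredients are borrowed. The use of $\int_\OO\ln(I+\eps)dx$, and the
deduction of $I>0$ from it, come from \cite{NNY}; a time-integrated estimate of
$S^{-1/2}$ also starts the bootstrap there. Lyapunov functions containing both
$\ln S$ and $\ln I$ are customary for stochastic differential equation models;
see \cite{LJS}. Applying It\^o's formula along $s\mapsto e^{(t-s)A}u(s)$ is the
idea behind the mild It\^o formula of Da Prato, Jentzen, and R\"ockner
\cite{DJR}. The scalar case that we need is proved below.

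We proceed as follows. Section \ref{sec:pre} fixes the setting.
Section \ref{sec:log} proves the logarithmic inequality, and
Section \ref{sec:longtime} deduces permanence from it. An example occupies
Section \ref{sec:example}, and Section \ref{sec:con} closes with a few comments.

\section{Preliminaries and Formulation}\label{sec:pre}

Let $\OO\subset\R^l$, $l\ge1$, be a bounded domain with $C^2$ boundary. As in
\cite{NNY}, its volume is normalized to $\abs{\OO}=1$. Put $H=L^2(\OO)$ and
$E=C(\overline\OO)$, and let $\abs{\cdot}_\infty$ be the norm of
$L^\infty(\OO)$. The variable $x$ is usually omitted under $\int_\OO$.

On a filtered probability space, let $B_{k,i}$ ($k\ge1$, $i=1,2$) be independent
standard Brownian motions relative to the filtration. The noises are
$$
W_i(t)=\sum_k\sqrt{a_{k,i}}\,B_{k,i}(t)e_k,\qquad
a_{k,i}\ge0,\qquad a_i:=\sum_ka_{k,i}<\infty,
$$
where $\{e_k\}$ is an orthonormal family in $H$ with
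$\sup_k\abs{e_k}_\infty<\infty$. Thus
$$
q_i:=\sum_ka_{k,i}e_k^2\in L^\infty(\OO)
\quad\text{and}\quad\int_\OO q_i\,dx=a_i.
$$

Let $A_i$ be $k_i\Delta$ with the Neumann boundary condition. We use the
following classical properties of the heat semigroup $P_t=e^{tA_i}$; see
\cite{Davies,Ouhabaz}.
\begin{itemize}
\item $P_t$ is a strongly continuous semigroup of contractions on $H$.
\item For $t>0$, $(P_tv)(x)=\int_\OO p(t,x,y)v(y)dy$, where $p(t,\cdot,\cdot)$
is continuous on $\overline\OO\times\overline\OO$, symmetric, and non-negative,
and $\int_\OO p(t,x,y)dy=1$.
\end{itemize}
In particular, $v\mapsto(P_tv)(x)$ is a bounded linear functional on $H$ for
$t>0$, and $P_t$ preserves $\int_\OO v\,dx$. Jensen's inequality for the
probability measure $p(t,x,y)dy$ therefore gives, for $0\le v\in H$ and $\eps>0$,
\begin{equation}\label{jensen}
\int_\OO\ln(P_tv+\eps)dx\ \ge\ \int_\OO P_t\ln(v+\eps)dx
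=\int_\OO\ln(v+\eps)dx.
\end{equation}

Let $f$ be a predictable $H$-valued process with
$\E\int_0^T\abs{f(s)}_H^2ds<\infty$ for all $T$. By a \emph{positive mild
solution} of
\begin{equation}\label{lin}
du=(A_iu+f)dt+u\,dW_i,\qquad u(0)=u_0\in H,
\end{equation}
we mean an adapted process $u\ge0$ that belongs to $L^2(\Omega;C([0,T],H))$ for
all $T$ and satisfies
\begin{equation}\label{mild}
u(t)=P_tu_0+\int_0^tP_{t-s}f(s)ds
+\sum_k\sqrt{a_{k,i}}\int_0^tP_{t-s}\big(e_ku(s)\big)dB_{k,i}(s).
\end{equation}
The series converges in $L^2(\Omega;H)$ and has mean zero, since
$\sum_ka_{k,i}\abs{e_ku}_H^2\le\abs{q_i}_\infty\abs{u}_H^2$. Integrating
\eqref{mild} over $\OO$ and taking expectations, we get
\begin{equation}\label{mass}
\E\int_\OO u(t)dx=\int_\OO u_0\,dx+\int_0^t\E\int_\OO f(s)dxds.
\end{equation}

To put \eqref{eq} in this form, introduce the infected fraction
$\theta=I/(S+I)\in[0,1]$, with $0/0=0$. Then $SI/(S+I)=\theta S=(1-\theta)I$.
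A positive mild solution of \eqref{eq} is a pair $(S,I)$ in which $S$ and $I$
are positive mild solutions of \eqref{lin}, for $i=1$ and $i=2$ respectively,
with
\begin{equation}\label{drifts}
f_1=\Lambda-(\mu_1+\alpha\theta)S,\qquad f_2=(\alpha-\mu_2-\alpha\theta)I.
\end{equation}

\begin{defn}[\cite{NNY}]
The infected class is \emph{permanent in the mean} if there is a number $R_I>0$,
not depending on the initial data, such that
\begin{equation}\label{perm}
\liminf_{t\to\infty}\frac1t\int_0^t
\Big(\E\int_\OO\big(I^2(s,x)\wedge1\big)dx\Big)^{\frac12}ds\ \ge\ R_I.
\end{equation}
\end{defn}

\begin{rem}
The permanence theorem of \cite{NNY} concerns the solution constructed in
\cite[Theorem 3.1]{NNY}, which is a positive mild solution in the above sense.
We prove the theorem for every positive mild solution, so no result of
\cite{NNY} enters the argument.
\end{rem}

\section{A Logarithmic Inequality for Positive Mild Solutions}\label{sec:log}

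The next lemma contains all the stochastic calculus that will be needed.

\begin{lem}\label{lem:log}
Let $u$ be a positive mild solution of \eqref{lin}. For $\eps>0$ and $0\le r<t$,
\begin{equation}\label{log}
\E\int_\OO\ln\big(u(t)+\eps\big)dx\ \ge\ \E\int_\OO\ln\big(u(r)+\eps\big)dx
+\int_r^t\E\int_\OO\frac{f(s)}{u(s)+\eps}dxds-\frac{a_i}2(t-r).
\end{equation}
\end{lem}

\begin{proof}
Write $L(v)=\E\int_\OO\ln(v+\eps)dx$ and $w=f-\frac12q_iu$. Fix $x\in\OO$ and
set $X(s)=\big(P_{t-s}u(s)\big)(x)\ge0$ for $s<t$. Apply the bounded linear
functional $v\mapsto(P_{t-s}v)(x)$ to \eqref{mild} at time $s$. By the semigroup
property, $X$ is a real continuous semimartingale on $[0,t)$, with
$$
dX=(P_{t-s}f)(x)\,ds+dM,\qquad
dM=\sum_k\sqrt{a_{k,i}}\,\big(P_{t-s}(e_ku)\big)(x)\,dB_{k,i},
$$
where $f$ and $u$ are evaluated at time $s$. The martingale $M$ is square
integrable on compact subintervals of $[0,t)$. The Cauchy--Schwarz inequality
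for the measure $p(t-s,x,y)u(s,y)dy$, whose mass is $X(s)$, gives
$$
\frac{d\langle M\rangle}{ds}=\sum_ka_{k,i}\big(P_{t-s}(e_ku)\big)^2(x)
\le X\cdot\big(P_{t-s}(q_iu)\big)(x).
$$
Since $X\le X+\eps$, the one-dimensional It\^o formula yields
$$
d\ln(X+\eps)\ \ge\ \frac{(P_{t-s}w)(x)}{X+\eps}\,ds+\frac{dM}{X+\eps}.
$$
Integrate over $[r,t']$ with $t'<t$, take expectations to remove the last term,
and integrate over $x$. Now let $t'\uparrow t$. Because
$P_{t-t'}u(t')\to u(t)$ in $L^2(\Omega;H)$ and $\ln(\cdot+\eps)$ is Lipschitz on
$[0,\infty)$, we obtain
\begin{equation}\label{step}
L\big(u(t)\big)\ \ge\ L\big(P_{t-r}u(r)\big)
+\int_r^t\E\int_\OO\frac{P_{t-s}w(s)}{P_{t-s}u(s)+\eps}dxds.
\end{equation}
Here, for any $\tau\ge0$, the integral over $\OO$ of
$\abs{P_\tau w(s)}/(P_\tau u(s)+\eps)$ is at most $\abs{w(s)}_H/\eps$. This
justifies the use of Fubini's theorem and the passage to the limit.

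By \eqref{jensen}, $L(P_{t-r}u(r))\ge L(u(r))$. Divide $[r,t]$ into $n$ equal
intervals, use \eqref{step} on each of them, and add. The result is
$$
L\big(u(t)\big)\ \ge\ L\big(u(r)\big)
+\int_r^t\E\int_\OO\frac{P_{\tau_n(s)}w(s)}{P_{\tau_n(s)}u(s)+\eps}dxds,
$$
where $\tau_n(s)\le(t-r)/n$ is the distance from $s$ to the next division point.
As $n\to\infty$, strong continuity gives $P_{\tau_n(s)}w(s)\to w(s)$ and
$(P_{\tau_n(s)}u(s)+\eps)^{-1}\to(u(s)+\eps)^{-1}$ in $H$. By dominated
convergence, with the same bound $\abs{w(s)}_H/\eps$, the last term tends to
$\int_r^t\E\int_\OO w/(u+\eps)\,dxds$. Finally,
$\int_\OO q_iu/(u+\eps)\,dx\le a_i$, and \eqref{log} follows.
\end{proof}

\section{Longtime Behavior}\label{sec:longtime}

We now turn to permanence. Put $\Lambda_*=\inf_\OO\Lambda$ and
$$
\widehat R=\int_\OO(\alpha-\mu_2)dx-\frac{a_2}2,\qquad
K=\int_\OO(\mu_1+\alpha)dx+\frac{a_1}2.
$$

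\begin{thm}\label{thm:main}
Assume that $\Lambda_*>0$ and $\widehat R>0$. Let $(S,I)$ be a positive mild
solution of \eqref{eq} with $0\le S_0,I_0\in E$ and
$\int_\OO-\ln I_0\,dx<\infty$. Then, for every $\delta\in(0,1]$,
\begin{equation}\label{level}
\liminf_{t\to\infty}\frac1t\int_0^t\E\int_\OO\ind_{\{I(s,x)>\delta\}}dxds
\ \ge\ \frac{\widehat R}{\abs{\alpha}_\infty}-\frac{K\delta}{\Lambda_*}.
\end{equation}
In particular, the infected class is permanent in the mean, and \eqref{perm}
holds with
$$
R_I=\frac{\widehat R}{2\abs{\alpha}_\infty}
\min\Big\{1,\frac{\widehat R\Lambda_*}{2K\abs{\alpha}_\infty}\Big\}.
$$
\end{thm}

\begin{proof}
Since $f_1+f_2\le\Lambda$, \eqref{mass} shows that $\E\int_\OO(S+I)(t)dx$ grows
at most linearly. Hence, by Jensen's inequality, for $u\in\{S,I\}$ and
$0<\eps\le1$,
\begin{equation}\label{upper}
\E\int_\OO\ln\big(u(t)+\eps\big)dx\ \le\
m(t):=\ln\Big(1+\int_\OO(S_0+I_0+t\Lambda)dx\Big),
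\end{equation}
and $m(t)/t\to0$ as $t\to\infty$.

\medskip\noindent\emph{The susceptible class.}
Apply Lemma \ref{lem:log} to $S$, with $r=0$ and $\eps=\delta$. We have
$f_1/(S+\delta)\ge\Lambda_*/(S+\delta)-\mu_1-\alpha$ and
$\ln(S_0+\delta)\ge\ln\delta$, so \eqref{upper} gives
\begin{equation}\label{S}
\Lambda_*\int_0^t\E\int_\OO\frac{dx}{S(s)+\delta}\,ds\ \le\ Kt+m(t)-\ln\delta.
\end{equation}

\medskip\noindent\emph{The infected class.}
Apply Lemma \ref{lem:log} to $I$, with $r=0$ and $0<\eps\le1$:
\begin{equation}\label{Ieps}
\E\int_\OO\ln\big(I(t)+\eps\big)dx\ \ge\ \int_\OO\ln I_0\,dx
+\int_0^t\E\int_\OO(\alpha-\mu_2-\alpha\theta)\frac{I}{I+\eps}dxds-\frac{a_2}2t.
\end{equation}
The right-hand side is bounded below uniformly in $\eps$. The left-hand side is
at most $(\ln\eps)\,\E\int_\OO\ind_{\{I(t)=0\}}dx+\E\int_\OO I(t)dx$. Therefore
$I(t)>0$ almost everywhere on $\Omega\times\OO$ for each $t$, and
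$I/(I+\eps)\to1$ almost everywhere as $\eps\downarrow0$. Using \eqref{upper} and
bounded convergence in \eqref{Ieps}, we arrive at
\begin{equation}\label{I}
\abs{\alpha}_\infty\int_0^t\E\int_\OO\theta(s)\,dxds\ \ge\
\widehat Rt-m(t)+\int_\OO\ln I_0\,dx.
\end{equation}

\medskip\noindent\emph{Completion of the proof.}
The fraction $\theta=I/(S+I)$ is non-decreasing in $I$ and at most $1$, so
$$
\theta\ \le\ \ind_{\{I>\delta\}}+\frac{\delta}{S+\delta}.
$$
Insert this in \eqref{I}, use \eqref{S}, divide by $t$, and let $t\to\infty$.
This proves \eqref{level}.

Choose $\delta=\min\{1,\widehat R\Lambda_*/(2K\abs{\alpha}_\infty)\}$. The
right-hand side of \eqref{level} is then at least
$\widehat R/(2\abs{\alpha}_\infty)$. Moreover,
$$
\Big(\E\int_\OO(I^2\wedge1)dx\Big)^{\frac12}\ \ge\ \E\int_\OO(I\wedge1)dx
\ \ge\ \delta\,\E\int_\OO\ind_{\{I>\delta\}}dx,
$$
which gives \eqref{perm} with the stated $R_I$.
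\end{proof}

\begin{rem}
The hypothesis $\int_\OO-\ln I_0\,dx<\infty$ can be weakened to
$I_0\not\equiv0$. For $u=I$ we have $w\ge-cI$ with
$c=\abs{\mu_2}_\infty+\frac12\abs{q_2}_\infty$. Hence \eqref{step} with $r=0$
gives
$$
\E\int_\OO\ln\big(I(t)+\eps\big)dx\ \ge\ \int_\OO\ln\big(e^{tA_2}I_0\big)dx-ct.
$$
As $\OO$ is connected, the continuous function $e^{tA_2}I_0$ is strictly positive
on $\overline\OO$ for $t>0$; see, for example, \cite{AEG}. The right-hand side is
therefore finite, and it does not depend on $\eps$. It follows as before that
$I(t)>0$ almost everywhere for every $t>0$. Applying Lemma \ref{lem:log} to $I$
with $r=1$ now gives \eqref{I} up to an additive constant, and the rest of the
proof is unchanged.
\end{rem}

\section{An Example}\label{sec:example}

Let $\Lambda,\mu_1,\mu_2,\alpha$ be positive constants, and let
$W_i=\sigma_iB_i$ for independent real Brownian motions $B_1,B_2$. This
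corresponds to a single mode $e_1\equiv1$ with $a_i=\sigma_i^2$, so that
$$
\widehat R=\alpha-\mu_2-\frac{\sigma_2^2}2,\qquad
K=\mu_1+\alpha+\frac{\sigma_1^2}2.
$$
Theorem \ref{thm:main} gives permanence whenever $\alpha>\mu_2+\sigma_2^2/2$,
which is the condition found in \cite[Section 5]{NNY}. For instance, take
$\Lambda=\mu_1=\mu_2=1$, $\alpha=3$, and $\sigma_1^2=\sigma_2^2=2$. Then
$\widehat R=1$ and $K=5$. On long-run average, the expected volume of the set
where $I>1/30$ is at least $1/6$, and one may take $R_I=1/180$, whatever the
diffusion constants are.

\section{Concluding Remarks}\label{sec:con}

The permanence theorem has been reduced to two applications of one inequality.
We end with two comments on the scope of the argument.
\begin{itemize}
\item Diffusion enters the proof of Theorem \ref{thm:main} only through the two
properties of $P_t$ listed in Section \ref{sec:pre}. The proof therefore applies
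to any pair of semigroups with those properties. No smoothness of the rates or
of the functions $e_k$ is used.
\item The argument controls time averages of expectations. It does not give the
fixed-time negative moments of $S$ that \cite{NNY} obtains along the way, nor
almost sure persistence as in \cite{FS}. We also make no claim that
$\widehat R>0$ is necessary when the coefficients vary in space.
\end{itemize}

\end{document}
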